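\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\HC}{H(\mathbb C)}
\newcommand{\G}{\mathcal G}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title[Hypercyclic polynomials commuting with translations]{Hypercyclic polynomials on $\HC$ that commute with translations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47A16, 47H60, 30D20, 39A45}

\begin{document}

\begin{abstract}
By a theorem of Godefroy and Shapiro, every non-scalar linear operator on $\HC$ that commutes with translations is hypercyclic. The nonlinear polynomials with this symmetry that have been examined so far fail to be hypercyclic. We show that such failures are exceptional for polynomials in translates. Let $F$ be homogeneous of degree at least two, and let $a_1,\dots,a_k$ be rationally independent numbers whose convex hull omits $0$. Then $f\mapsto F(f(\cdot+a_1),\dots,f(\cdot+a_k))$ is hypercyclic if and only if it is mixing, if and only if $F$ has a simple irreducible factor other than a variable. In degree two we obtain a classification with no independence assumption. In every degree we give a homogeneous polynomial that commutes with translations and is surjective, mixing and frequently hypercyclic. In contrast, no nonlinear differential polynomial is hypercyclic.
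\end{abstract}

\maketitle

\section{Introduction}

A continuous self-map of a Fr\'echet space is \emph{hypercyclic} if it has a dense orbit. The two oldest examples act on the space $\HC$ of entire functions: the translations $\tau_af(z)=f(z+a)$, $a\ne0$, studied by Birkhoff \cite{Bir}, and the derivative, studied by MacLane \cite{Mac}. Godefroy and Shapiro \cite{GS} found what these have in common. Every linear operator on $\HC$ that commutes with translations, and is not a multiple of the identity, is hypercyclic. All these operators are even frequently hypercyclic \cite{BG,BGE06}. We refer to \cite{GEP} for the linear theory.

For nonlinear polynomials the situation is different. Bernardes \cite{Ber} proved that a homogeneous polynomial of degree at least two on a Banach space is never hypercyclic. Peris \cite{Per} found a hypercyclic one on $\C^\N$, and further examples on non-normable spaces appear in \cite{AM,MP10}. Non-homogeneous hypercyclic polynomials exist on all separable infinite dimensional Fr\'echet spaces \cite{MP09,BP}.

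The first homogeneous example on $\HC$ is due to Cardeccia and Muro \cite{CM}. They proved that $f\mapsto f(0)\,\tau_1f$ is mixing, chaotic and frequently hypercyclic. This map multiplies a linear operator by a scalar functional, and it does not commute with translations. They also tested the obvious nonlinear versions of the operators of Birkhoff and MacLane, namely
\[
f\mapsto \tau_af\cdot\tau_bf,\qquad f\mapsto (f')^2,\qquad f\mapsto ff',
\]
and showed that none is hypercyclic. The obstruction is Hurwitz's theorem, as it was for powers of functions in \cite{ACPS}. It has no counterpart on the real line, where $f\mapsto(\tau_1f)^2$ is hypercyclic \cite{AM}. This suggests that holomorphic functions might be too rigid for a nonlinear Godefroy--Shapiro theorem. As far as we know, no nonlinear hypercyclic polynomial on $\HC$ commuting with translations has been found.

In this paper we show that there are many. The simplest is
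\[
P(f)(z)=f(z+1)^2+f(z+2)^2 .
\]
In Section 2 we consider homogeneous polynomials in finitely many translates of $f$. We determine which of them have dense range: in all degrees when the shifts are rationally independent, and in degree two for arbitrary shifts. When $0$ is outside the convex hull of the shifts, this determines which of them are hypercyclic. In degree two the only exceptions are the maps $\tau_af\cdot\tau_bf$ of \cite{CM}, composed with a linear difference operator. In Section 3 we construct, in each degree, an example that is frequently hypercyclic and sends every nonempty open set onto all of $\HC$ in finitely many steps. In Section 4 we prove that MacLane's theorem has no such extension: no nonlinear differential polynomial is hypercyclic, whether homogeneous or not.

We do not classify the hypercyclic polynomials whose shifts have $0$ in their convex hull, nor those of degree at least three with dependent shifts. We also do not know whether the example of Section 3 is chaotic.

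\section{Hypercyclic difference polynomials on $\HC$}

A map $P$ on $\HC$ is \emph{mixing} if, for all nonempty open sets $U,V$, we have $P^n(U)\cap V\neq\emptyset$ for every large $n$. A continuous mixing map is hypercyclic, by Birkhoff's transitivity theorem, and a hypercyclic map has dense range. We write $\|f\|_K=\sup_K|f|$ and $e_\lambda(z)=e^{\lambda z}$.

Given distinct \emph{shifts} $a_1,\dots,a_k\in\C$ and $F\in\C[x_1,\dots,x_k]$, the associated \emph{difference polynomial} is
\[
P_F(f)(z)=F\big(f(z+a_1),\dots,f(z+a_k)\big).
\]
We call it \emph{one-sided} if $0$ is not in the convex hull of the shifts. When $F$ is a linear form we speak of a \emph{difference operator}.

\begin{theorem}\label{main}
Let $F\ne0$ be homogeneous of degree $d\ge2$, and suppose that $a_2-a_1,\dots,a_k-a_1$ are linearly independent over $\Q$. The following are equivalent.
\begin{itemize}
\item[(i)] $P_F$ has dense range.
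\item[(ii)] $F$ has an irreducible factor of multiplicity one that is not a constant multiple of a variable.
\end{itemize}
If $P_F$ is one-sided, they are also equivalent to each of the following.
\begin{itemize}
\item[(iii)] $P_F$ is hypercyclic.
\item[(iv)] $P_F$ is mixing.
\end{itemize}
Moreover, if \emph{(ii)} holds and $\deg E<d$, then $P_{F+E}$ has dense range, and it is mixing if it is one-sided.
\end{theorem}

Condition (ii) holds for every square-free $F$ that is not a monomial. For two shifts the independence assumption is automatic, so the theorem covers the example in the introduction.

\begin{theorem}\label{quad}
Let $P$ be a $2$-homogeneous difference polynomial with arbitrary shifts. Then $P$ has dense range if and only if it is not of the form
\begin{equation}\label{exc}
P(f)=\tau_b(Sf)\cdot\tau_{-b}(Sf),
\end{equation}
with $b\in\C$ and $S$ a difference operator. If $P$ is one-sided, then it is hypercyclic if and only if it is mixing, if and only if it is not of the form \eqref{exc}.
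\end{theorem}

One-sidedness cannot simply be dropped. The map $f\mapsto f\cdot(f+\tau_1f)$ has dense range. However, a zero of $f$ is a zero of all its iterates, so an orbit that comes close to the function $z$ cannot later come close to the function $1$.

We use three classical results. An \emph{exponential sum} is a function $\sum_{j=1}^nc_je^{b_j\lambda}$ with constant coefficients. Its \emph{polygon} is the convex hull of the exponents that occur, and the polygon of a product is the sum of the polygons of the factors.

\smallskip
\noindent\textbf{(M)} (Malgrange \cite{Mal}, Ehrenpreis \cite{Ehr}.) Every nonzero difference operator maps $\HC$ onto $\HC$.

\smallskip
\noindent\textbf{(R)} (Ritt \cite{Rit}.) If a quotient of two exponential sums is entire, then it is an exponential sum.

\smallskip
\noindent\textbf{(C)} (Cartan \cite{Car}; see also \cite[Chapter VIII]{Lan} and \cite{Ere}.) For $\nu\in\N$, let $t_{\nu,0},\dots,t_{\nu,q}$ be zero-free holomorphic functions on the unit disc whose sum is zero. Then there are $I\subset\{0,\dots,q\}$ and $i_0\in I$ such that, along a subsequence, the quotients $t_{\nu,i}/t_{\nu,i_0}$, $i\in I$, are locally uniformly bounded and their sum tends to $0$ locally uniformly.

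\smallskip
We begin with a formal implicit function theorem.

\begin{lemma}\label{formal}
Let $G_\varepsilon$ be a continuous polynomial on $\HC$ that depends polynomially on $\varepsilon\in\C^n$. Suppose that $G_0(u_0)=0$ and that the derivative $DG_0(u_0)$ is onto. Then for every $N$ there is a polynomial map $\varepsilon\mapsto u_\varepsilon\in\HC$, equal to $u_0$ at $\varepsilon=0$, such that $G_\varepsilon(u_\varepsilon)=O(|\varepsilon|^N)$.
\end{lemma}

\begin{proof}
For $N=1$ take $u_\varepsilon=u_0$. Suppose that $G_\varepsilon(u_\varepsilon)=\sum_{|\alpha|=N}\varepsilon^\alpha g_\alpha+O(|\varepsilon|^{N+1})$. Solve $DG_0(u_0)h_\alpha=g_\alpha$ and subtract $\sum_{|\alpha|=N}\varepsilon^\alpha h_\alpha$ from $u_\varepsilon$.
\end{proof}

\begin{lemma}\label{null}
Let $P$ be a continuous $d$-homogeneous polynomial on $\HC$. Suppose that $P(f_0)=0$ and that $DP(f_0)$ is onto. Then $P+Q$ has dense range for every continuous polynomial $Q$ of degree less than $d$.
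\end{lemma}

\begin{proof}
Let $Q_j$ be the homogeneous parts of $Q$ and let $g\in\HC$. Apply Lemma \ref{formal}, with $u_0=f_0$ and $N=d+1$, to
\[
G_\varepsilon(u)=P(u)+\sum_{j<d}\varepsilon^{d-j}Q_j(u)-\varepsilon^dg .
\]
Then $(P+Q)(u_\varepsilon/\varepsilon)-g=\varepsilon^{-d}G_\varepsilon(u_\varepsilon)\to0$ as $\varepsilon\to0$.
\end{proof}

\subsection*{Proof that a one-sided polynomial with dense range is mixing}
This is the usual Runge argument for translations. Let $K$ be the convex hull of the shifts of $P$. We may assume that $U$ and $V$ are balls for $\|\cdot\|_D$, where $D$ is a closed disc. Let $f\in U$.

For $z\in D$, the value $P^n(h)(z)$ is a fixed polynomial in finitely many values $h(z+c)$ with $c\in nK$. Since $0\notin K$, the compact convex sets $D$ and $D+nK$ are disjoint for all large $n$. Fix such an $n$. As $P^n$ has dense range, there is $u$ with $P^n(u)\in V$. By Runge's theorem there is a polynomial $h$ as close as we wish to $f$ on $D$ and to $u$ on $D+nK$. Then $h\in U$ and $P^n(h)\in V$.

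Thus, in both theorems, only the statements about the range remain to be proved. These statements are unaffected when a constant is added to all the shifts.

\subsection*{Proof that (ii) implies (i)}
After adding a constant, we may assume that $a_1,\dots,a_k$ are independent over $\Q$. Let $G$ be a factor as in (ii), and choose $j$ with $\partial_jG\ne0$. Since $G$ is a simple factor of $F$, it does not divide $\partial_jF$. Put $x(\lambda)=(e^{\lambda a_1},\dots,e^{\lambda a_k})$ and
\[
\varphi(\lambda)=G(x(\lambda)),\qquad \chi(\lambda)=\partial_jF(x(\lambda)).
\]

We claim that $\chi$ does not vanish at every zero of $\varphi$. Suppose that it does. If $\varphi$ has $N$ terms, then its zeros have multiplicity less than $N$, by the Vandermonde determinant. Hence $\chi^N/\varphi$ is entire, and (R) gives an exponential sum $q$ with $\chi^N=\varphi q$. This identity remains true if we keep only the terms of $q$ whose exponents lie in $\Z a_1+\dots+\Z a_k$. By independence, $G$ then divides $(\partial_jF)^N$ in the ring of Laurent polynomials. This is impossible, because $G$ is irreducible, is not a multiple of a variable, and does not divide $\partial_jF$.

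Choose $\lambda$ with $\varphi(\lambda)=0$ and $\chi(\lambda)\ne0$. Then $P_F(e_\lambda)=F(x(\lambda))e_{d\lambda}=0$, and
\[
DP_F(e_\lambda)h=e_{(d-1)\lambda}\sum_{i=1}^k\partial_iF(x(\lambda))\,\tau_{a_i}h
\]
is onto by (M). Lemma \ref{null} gives (i), and also the last assertion of Theorem \ref{main}.

\subsection*{Proof that (i) implies (ii)}
This part does not use independence. Suppose that (i) holds and (ii) fails.

Take $f$ such that $P_F(f)$ is close to the function $z$ on a large disc. By Hurwitz's theorem, $P_F(f)$ has exactly one zero $w$ there, and $w$ is simple and close to $0$. This zero must come from a factor of $F$ of multiplicity one, hence from a variable, say $x_1$. No other variable $x_j$ divides $F$, since $w+a_1-a_j$ would then be a second zero. So
\[
F=x_1W,
\]
where $W$ is not constant, no variable divides $W$, and all irreducible factors of $W$ are multiple. Let $G$ be one of these factors. It has at least two terms. We may assume that $a_1=0$.

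Put $n_j=(d+1)^j$ and $g(z)=\prod_j(z-a_j)^{n_j}$. Fix $\rho>0$ such that the closed discs $\overline D(a_j,2\rho)$ are disjoint, and let $D$ be a closed disc containing them. The functions whose zeros in $D$ are all simple form a dense open set. So there are $f_\nu$ such that $P_F(f_\nu)\to g$ and $P_F(f_\nu)$ has only simple zeros in $D$. Every zero of $P_W(f_\nu)$ is multiple. Therefore $P_W(f_\nu)$ and $P_G(f_\nu)$ have no zeros in $D$, and $f_\nu$ has the same zeros in $D$ as $P_F(f_\nu)$.

By Hurwitz's theorem, on $|z|<2\rho$ the function $f_\nu(z+a_j)$ is the product of a zero-free function and a monic polynomial of degree $n_j$ that tends to $z^{n_j}$. Write $P_G(f_\nu)$ as the sum of its monomials and move all terms to one side. We get identities
\[
\sum_{i=0}^q p_{\nu,i}\,u_{\nu,i}=0\qquad(|z|<2\rho),
\]
where the $u_{\nu,i}$ are zero-free and the polynomials $p_{\nu,i}$ tend to $z^{m_i}$. Here $m_0=0$ corresponds to $P_G(f_\nu)$, and a monomial $x^\alpha$ of $G$ gives the exponent $\sum_j\alpha_jn_j$. By the choice of the $n_j$, the $m_i$ are distinct.

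For large $\nu$ all the terms are zero-free on the annulus $\rho/2<|z|<3\rho/2$. Apply (C) on the universal cover of this annulus. We obtain $I$ and $i_0\in I$ such that, along a subsequence and uniformly on $|z|=\rho$, the quotients $u_{\nu,i}/u_{\nu,i_0}$, $i\in I$, are bounded and
\[
\sum_{i\in I}p_{\nu,i}\,\frac{u_{\nu,i}}{u_{\nu,i_0}}\to0 .
\]
By the maximum principle the same holds on $|z|\le\rho$. Along a further subsequence the quotients converge on $|z|<\rho$ to functions $u_i$. Each $u_i$ is zero-free or identically zero, and $u_{i_0}=1$. Thus $\sum_{i\in I}z^{m_i}u_i=0$, although the nonzero terms of this sum vanish at $0$ to distinct orders. This contradiction completes the proof of Theorem \ref{main}.\qed

\subsection*{Proof of Theorem \ref{quad}}
A map of the form \eqref{exc} cannot approximate the function $z$ on a large disc: its zeros come in pairs at distance $2|b|$, or are multiple if $b=0$. This is the obstruction used in \cite{CM}.

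Conversely, suppose that $P\ne0$ does not have dense range. Write $P(f)=B(f,f)$, where
\[
B(f,g)=\sum_{a,b}c_{ab}\,\tau_af\cdot\tau_bg,\qquad c_{ab}=c_{ba},
\]
and put
\[
\Psi(\lambda,\mu)=\sum_{a,b}c_{ab}e^{\lambda a+\mu b},\qquad\Phi(\lambda)=\Psi(\lambda,\lambda).
\]
Thus $B(e_\lambda,e_\mu)=\Psi(\lambda,\mu)e_{\lambda+\mu}$.

\smallskip
\emph{Step 1: $\Phi=s^2$ for an entire function $s\not\equiv0$, and $\Psi_1(\lambda,\mu)=\Psi(\lambda,\mu)/(s(\lambda)s(\mu))$ is entire.}

Fix $\lambda_0$, and let $m\ge0$ be the largest integer such that $(\lambda-\lambda_0)^m$ divides $\Psi$. By symmetry,
\[
\Psi=(\lambda-\lambda_0)^m(\mu-\lambda_0)^m\Psi_0,\qquad \Psi_0(\lambda_0,\cdot)\not\equiv0 .
\]
Let $f_0=z^me_{\lambda_0}$. Differentiating the formula for $B(e_\lambda,e_\mu)$ gives
\[
B(f_0,e_\mu)=\partial_\lambda^m\Psi(\lambda_0,\mu)\,e_{\lambda_0+\mu},\qquad
P(f_0)=(m!)^2\,\Psi_0(\lambda_0,\lambda_0)\,e_{2\lambda_0}.
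\]
So $B(f_0,\cdot)$ is $e_{\lambda_0}$ times a nonzero difference operator, and it is onto. By Lemma \ref{null}, $P(f_0)\neq0$. Hence $\Phi$ vanishes at $\lambda_0$ to order exactly $2m$. Since $\lambda_0$ is arbitrary, Step 1 follows.

\smallskip
\emph{Step 2: the polygon of $\Phi$ is the convex hull $K$ of $\Sigma=\{a+b:c_{ab}\ne0\}$.}

For $\sigma\in\Sigma$, let $P_\sigma$ be the part of $P$ formed by the terms with $a+b=\sigma$. The constant $P_\sigma(1)$ is the coefficient of $e^{\sigma\lambda}$ in $\Phi$. Suppose that it is zero for a vertex $\sigma$ of $K$. We show that $P$ then has dense range.

Choose $\xi$ such that $\re(\xi\sigma')<\re(\xi\sigma)$ for all other $\sigma'\in\Sigma$. After perturbing $\xi$, we may assume that among the differences $a-b$ with $c_{ab}\ne0$ there is a single value $\kappa$ that maximizes $\re(\xi\kappa)$. Put $\lambda=t\xi$, with $t\to+\infty$. We have
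\[
P(e_\lambda u)=e^{\lambda\sigma}e_{2\lambda}\Big(P_\sigma(u)+\sum_{\sigma'\ne\sigma}\varepsilon_{\sigma'}P_{\sigma'}(u)\Big),\qquad \varepsilon_{\sigma'}=e^{\lambda(\sigma'-\sigma)},
\]
and the $\varepsilon_{\sigma'}$ decay exponentially in $t$. The derivative $DP_\sigma(1)=2\sum_{a+b=\sigma}c_{ab}\tau_a$ is nonzero, hence onto.

Fix a closed disc $D$ and $v\in\HC$. Put $h_t=e^{-\lambda\kappa}e_{-\lambda}v$, and choose $C>0$ with $\|P(h_t)\|_D=O(e^{Ct})$. Lemma \ref{formal}, with $N$ large, gives $u_t\to1$ in $\HC$ such that $f_t=e_\lambda u_t$ satisfies $\|P(f_t)\|_D=O(e^{-3Ct})$. Moreover,
\[
B(f_t,h_t)=\sum_{a,b}c_{ab}e^{\lambda(a-b-\kappa)}\tau_au_t\cdot\tau_bv\longrightarrow S_0v,\qquad S_0=\sum_{a-b=\kappa}c_{ab}\tau_b .
\]
Therefore $P(e^{Ct}f_t+e^{-Ct}h_t)\to2S_0v$ uniformly on $D$. Since $S_0\neq0$ is onto, $P$ has dense range. This contradiction proves Step 2.

\smallskip
\emph{Step 3: conclusion.}

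For fixed $t\in\C$, the function
\[
\lambda\mapsto\Psi_1(\lambda+t,\lambda)^2=\frac{\Psi(\lambda+t,\lambda)^2}{\Phi(\lambda+t)\Phi(\lambda)}
\]
is entire, so it is an exponential sum by (R). If it is not zero, Step 2 shows that its polygon $\Pi$ satisfies $\Pi+2K\subset2K$, so that $\Pi=\{0\}$. In either case it is constant. Hence
\[
\Psi(\lambda,\mu)=s(\lambda)s(\mu)\gamma(\lambda-\mu),
\]
where $\gamma$ is entire and even, and $\gamma(0)=1$.

Let $\sigma$ be a vertex of $K$ and put $\psi(t)=\sum_{a+b=\sigma}c_{ab}e^{at}$. Compare the coefficients of $e^{2\sigma\lambda}$ in $\Psi(\lambda+t,\lambda)^2=\gamma(t)^2\Phi(\lambda+t)\Phi(\lambda)$. This gives $\psi(t)^2=\gamma(t)^2e^{\sigma t}\psi(0)^2$, and $\psi(0)\ne0$ by Step 2. So $\gamma(t)=\sum_b\gamma_be^{bt}$ is an exponential sum, with $\gamma_b=\gamma_{-b}$. By (R), applied with $\mu$ fixed, $s$ is an exponential sum too.

Let $S$ be the difference operator with $Se_\lambda=s(\lambda)e_\lambda$. Then $P=\tilde P\circ S$, where
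\[
\tilde P(f)=\sum_b\gamma_b\,\tau_bf\cdot\tau_{-b}f .
\]
Since $S$ is onto, $\tilde P$ does not have dense range. For $f_0(z)=e^{\alpha z^2}$ we have
\[
\tilde P(f_0)=f_0^2\sum_b\gamma_be^{2\alpha b^2},\qquad
D\tilde P(f_0)(f_0u)=2f_0^2\sum_b\gamma_be^{2\alpha b^2}\tau_bu .
\]
The derivative is onto for every $\alpha$. By Lemma \ref{null}, the exponential sum $\alpha\mapsto\sum_b\gamma_be^{2\alpha b^2}$ has no zeros, so it has only one exponent. As $\gamma(0)=1$, this means that $\tilde P(f)=\tau_bf\cdot\tau_{-b}f$ for some $b$, which is \eqref{exc}.\qed

\section{A frequently hypercyclic difference polynomial}

A map $P$ is \emph{frequently hypercyclic} if there is $f$ such that, for every nonempty open set $U$, the set $\{n:P^n(f)\in U\}$ has positive lower density. The argument of Section 2 gives no such information, because it changes $f$ on a set whose size grows with $n$. Here we prove instead that preimages can be chosen with control.

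Throughout this section we fix $d\ge2$, put $a=1+i$ and $L=3d$, and define
\[
M(f)=\prod_{j=0}^{d-1}\tau_{ja}f,\qquad T=(\tau_L-\tau_{-L})(\tau_{iL}-\tau_{-iL}).
\]

\begin{theorem}\label{fhc}
The $d$-homogeneous difference polynomial $P=T\circ M$ is frequently hypercyclic. Moreover, for every nonempty open set $U$ we have $P^n(U)=\HC$ for all large $n$. In particular, $P$ is surjective and mixing.
\end{theorem}

This polynomial is not one-sided. To solve $P(f)=g$, we look for a solution of $Th=g$ whose zeros come in strings $\zeta,\zeta-a,\dots,\zeta-(d-1)a$. We build it by approximation on growing rectangles, as is customary in Oka theory.

For $r\ge0$, let $Q_r$ be the square $|\re z|,|\im z|\le r$, and write $\|\cdot\|_r=\|\cdot\|_{Q_r}$. We put $\|\cdot\|_{-1}=0$. Two points are \emph{congruent} if they differ by an element of $\Z[i]$. A set $Z$ is \emph{sparse} if no two distinct points of $Z$ are congruent. For such a set we put
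\[
Z^*=\{\zeta-ja:\zeta\in Z,\ 0\le j<d\}.
\]
The points listed here are distinct modulo $2L\Z$, and also distinct modulo $2iL\Z$.

Functions of period $2L$ or $2iL$ belong to $\ker T$. Using polynomials in $e^{\pi iz/L}$ or in $e^{\pi z/L}$, we obtain the following.

\smallskip
\noindent\textbf{(I)} If the points of a finite set are distinct modulo one of these two periods, then some entire function of that period has any prescribed values and first derivatives on the set.

\smallskip
We also use an elementary consequence of the maximum principle. Suppose that $u$ vanishes at the zeros of $h$ in a rectangle $R$, and that these zeros are simple. Then $u/h$ is holomorphic near $R$, and $\|u/h\|_R$ is bounded by a constant times the supremum of $|u|$ on any fixed neighborhood of $R$.

The first lemma is a form of the classical linear theory in \cite{Mal}. We include a proof.

\begin{lemma}\label{lin}
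Let $b,\omega\ne0$, let $C$ be compact and convex, and let $C'$ be a compact set whose interior contains $C\cap(C-b)$. For every $\varepsilon>0$ there is $\delta>0$ such that, for every entire $v$ with $|v|<\delta$ on $C'$, there is an entire $w$ with $\tau_bw-\omega w=v$ and $\|w\|_C<\varepsilon$. If $C\cap(C-b)=\emptyset$, we may take $C'=\emptyset$.
\end{lemma}

\begin{proof}
After multiplying by an exponential, we may assume that $\omega=1$. Choose a convex open set $\Omega\supset C$ such that $\Omega'=\Omega\cap(\Omega-b)\subset C'$, and put $E(z)=e^{2\pi iz/b}$.

The map $\tau_b-I:H(\Omega)\to H(\Omega')$ is onto. Indeed, given $v\in H(\Omega')$, define $c(z,z+nb)=-c(z+nb,z)=\sum_{0\le j<n}v(z+jb)$ whenever $n\ge0$ and $z,z+nb\in\Omega$. Cover $E(\Omega)$ by discs that carry sections $s_\alpha$ of $E|_\Omega$. Solve the Cousin problem $\phi_\beta-\phi_\alpha=c(s_\alpha,s_\beta)$ on $E(\Omega)$. Then $\phi_\alpha(E(z))+c(s_\alpha(E(z)),z)$ does not depend on $\alpha$ and is a solution.

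By the open mapping theorem, if $\delta$ is small there is a solution $w_1\in H(\Omega)$ with $\|w_1\|_C<\varepsilon/2$. Let $w_0$ be an entire solution, given by (M). Then $w_0-w_1=\phi\circ E$, with $\phi$ holomorphic on $E(\Omega)$. Since $\Omega$ is convex, the complement of $E(\Omega)$ in $\C\setminus\{0\}$ has no compact component. By Runge's theorem there is a Laurent polynomial $p$ with $|p-\phi|<\varepsilon/2$ on $E(C)$. Take $w=w_0-p\circ E$.
\end{proof}

\begin{lemma}\label{gen}
Let $Z$ be finite and sparse, let $h\in\HC$ vanish on $Z^*$, and let $V=\{u\in\ker T:u=0\text{ on }Z^*\}$. For $u$ in a residual subset of $V$, all zeros of $h+u$ are simple, and those outside $Z^*$ are congruent neither to each other nor to points of $Z$.

Similarly, the set $\G_0$ of entire functions whose zeros are simple and form a sparse set is residual in $\HC$.
\end{lemma}

\begin{proof}
First let $w$ belong to the countable set $Z+\Z[i]$, and let $\zeta\in Z$ be congruent to it. If $w\in Z^*$, then by (I) the functional $u\mapsto u'(w)$ is nonzero on $V$. Suppose that $w\notin Z^*$. If $w\equiv\zeta-ja$ modulo $2L$ and $w\equiv\zeta-j'a$ modulo $2iL$, with $0\le j,j'<d$, then $j=j'$ and $w=\zeta-ja$, which is excluded. So (I) applies to $Z^*\cup\{w\}$, and $u\mapsto u(w)$ is nonzero on $V$. Thus, outside countably many closed affine hyperplanes of $V$, the zeros of $h+u$ in $Z+\Z[i]$ are exactly the points of $Z^*$, and they are simple.

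Now let $w_0\notin Z+\Z[i]$. Let $\ell_w(u)$ denote either $(u(w),u'(w))$, or $(u(w),u(w+\gamma))$ for a fixed nonzero $\gamma\in\Z[i]$. Since $\gamma$ cannot lie in both $2L\Z$ and $2iL\Z$, (I) shows that $\ell_{w_0}$ maps $V$ onto $\C^2$. Choose a two-dimensional subspace $V_0\subset V$ and a closed disc $\Delta$ centered at $w_0$ such that $\ell_w$ is invertible on $V_0$ for all $w\in\Delta$. The set
\[
\{u\in V:\ \ell_w(h+u)=0\text{ for some }w\in\Delta\}
\]
is closed. It meets each translate of $V_0$ in a holomorphic image of $\Delta$, so it is nowhere dense. Countably many such sets cover all the remaining bad cases.

The same argument, with $V=\HC$, $Z=\emptyset$ and $h=0$, proves the last assertion.
\end{proof}

All rectangles below are closed and have sides parallel to the axes. We say that $(h,Z)$ is \emph{adapted} to a rectangle $R$ if $Z$ is finite and sparse, the entire function $h$ vanishes on $Z^*$, and all zeros of $h$ in $R$ are simple and belong to $Z^*$.

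\begin{lemma}\label{ext}
Let $(h,Z)$ be adapted to $R$, and let $R'$ be obtained by moving one side of $R$ outwards by $1/2$. For every $\eta>0$ there is a pair $(h',Z')$ adapted to $R'$ such that
\[
Th'=Th,\qquad Z\subset Z',\qquad (Z'\setminus Z)^*\cap R=\emptyset,\qquad\|h'/h-1\|_R<\eta .
\]
\end{lemma}

\begin{proof}
Take $h_1=h+u$ as in Lemma \ref{gen}, with $u$ so small that $\|h_1/h-1\|_R<\min(\eta,1)$. Let $W$ be the finite set of zeros of $h_1$ in $R'\setminus Z^*$. It does not meet $R$.

Suppose that the right side is moved, from $\re z=X$ to $\re z=X+1/2$. The set $Z'=Z\cup(W+(d-1)a)$ is sparse, and
\[
(Z')^*=Z^*\cup W\cup Y,\qquad Y=\{w+ja:w\in W,\ 1\le j<d\}.
\]
The points of $Y$ have real part greater than $X+1$. For $y\in Y$, use (I) to find a function $p_y$ of period $2iL$ that equals $1$ at $y$ and $0$ at the other points of $(Z')^*$. For $N\in\N$ put
\[
h'(z)=h_1(z)-\sum_{y\in Y}h_1(y)\,p_y(z)\,e^{\pi N(z-y)/L}.
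\]
Then $Th'=Th$ and $h'$ vanishes on $(Z')^*$. As $N\to\infty$, $h'\to h_1$ uniformly on a neighborhood of $R'$, so $h'/h_1\to1$ uniformly on $R'$. Any large $N$ gives the required pair.

For the top side, use the same $Z'$, functions of period $2L$, and the factor $e^{-\pi iN(z-y)/L}$. For the left and bottom sides, take $Z'=Z\cup W$, so that $Y$ consists of the points $w-ja$, and replace $N$ by $-N$.
\end{proof}

The next proposition is the core of the proof. Note that the square on which we control the preimage is larger than the square on which we control the image.

\begin{proposition}\label{lift}
Let $f\in\G_0$, let $r\ge0$ be an integer, and let $\varepsilon>0$. There is $\delta>0$ such that every entire $g$ with $\|g-P(f)\|_{r-1}<\delta$ equals $P(\tilde f)$ for some entire $\tilde f$ with $\|\tilde f-f\|_r<\varepsilon$.
\end{proposition}

\begin{proof}
Put $\rho=r+2d-2$ and $s=\rho+d=r+L-2$. Let $\eta\in(0,1/4)$, to be fixed at the end.

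\emph{Step 1.} If $\delta$ is small enough, there is an entire $u$ with $Tu=g-P(f)$ and $\|u\|_s$ as small as we wish. To see this, put $v=(\tau_L-\tau_{-L})u$ and apply Lemma \ref{lin} twice. If $r\le1$, then $Q_s+L$ and $Q_s-L$ are disjoint, and no condition on $v$ is needed. If $r\ge2$, it suffices that $v$ be small on the rectangle $|\re z|\le r-\frac32$, $|\im z|\le s+\frac12$. The equation $(\tau_{iL}-\tau_{-iL})v=g-P(f)$ has such a solution when $g-P(f)$ is small on $Q_{r-1}$.

Let $Z_0$ be the set of zeros $\zeta$ of $f$ such that $\{\zeta\}^*$ meets $Q_\rho$. Then $Z_0^*\subset Q_s$. The zeros of $M(f)$ in $Q_\rho$ are simple and belong to $Z_0^*$. By (I), after subtracting a small periodic function, we may assume that $u$ vanishes on $Z_0^*$. So, for small $\delta$, the function $h_0=M(f)+u$ satisfies
\[
Th_0=g,\qquad\|h_0/M(f)-1\|_\rho<\eta,
\]
and $(h_0,Z_0)$ is adapted to $Q_\rho$.

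\emph{Step 2.} Apply Lemma \ref{ext} repeatedly, moving the four sides in turn, with small summable errors. The functions obtained converge to an entire function $h$ with
\[
Th=g,\qquad\|h/M(f)-1\|_\rho<2\eta .
\]
The zeros of $h$ are simple and form the set $Z^*$, where $Z$ is the union of the finite sets constructed. The set $Z$ is sparse and discrete, and $Z\cap Q_\rho$ is the set of zeros of $f$ in $Q_\rho$.

\emph{Step 3.} Let $A=\sum_{j<d}\tau_{ja}$, so that $M(e^w)=e^{Aw}$. Take an entire function $f_1$ whose zeros are simple and are the points of $Z$. Then $h/M(f_1)$ is entire and zero-free. By (M) it equals $e^{Aw}$ for some entire $w$. Thus $f_2=f_1e^w$ satisfies $M(f_2)=h$.

It remains to bring $f_2$ close to $f$. Near $Q_\rho$ we can write $f_2=fe^\psi$, with $\psi$ holomorphic. On $Q_{r+d-1}$ we have $e^{A\psi}=h/M(f)$, so $|A\psi-2\pi ik|<4\eta$ there, for some integer $k$. Choose a polynomial $\psi_1$ with $\|\psi-2\pi ik/d-\psi_1\|_\rho<\eta$. Then $\|A\psi_1\|_{r+d-1}<(d+4)\eta$.

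The operator $A$ is the product of the $d-1$ operators $\tau_a-\omega I$, where $\omega^d=1$ and $\omega\ne1$. Applying Lemma \ref{lin} to each of them, we find an entire $\psi_2$ with $A\psi_2=A\psi_1$ and $\|\psi_2\|_r\le\theta(\eta)$. Here $\theta$ depends only on $r$ and $d$, and $\theta(\eta)\to0$ as $\eta\to0$. Put
\[
\tilde f=f_2\exp(\psi_2-\psi_1-2\pi ik/d).
\]
Then $M(\tilde f)=h$, so $P(\tilde f)=g$. On $Q_r$, the quotient $\tilde f/f$ is the exponential of a function bounded by $\eta+\theta(\eta)$. It suffices to have chosen $\eta$ small in terms of $f$, $r$ and $\varepsilon$.
\end{proof}

\subsection*{Proof that $P$ is surjective and mixing}
Since $\G_0$ is dense, Proposition \ref{lift} shows that the image of every nonempty open set has nonempty interior. Hence preimages of dense open sets are dense and open, and
\[
\G=\bigcap_{n\ge0}P^{-n}(\G_0)
\]
is residual.

Let $f\in\G$, let $s\ge0$ be an integer, let $\varepsilon>0$, and let $g\in\HC$ be arbitrary. We claim that there is $\tilde f$ with
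\begin{equation}\label{chain}
P^{s+1}(\tilde f)=g,\qquad\|P^m(\tilde f)-P^m(f)\|_{s-m}<\varepsilon\quad(0\le m\le s).
\end{equation}
Put $\varepsilon_0=\varepsilon$. Let $\varepsilon_{m+1}\le\varepsilon$ be a number $\delta$ given by Proposition \ref{lift} for $P^m(f)$, $r=s-m$ and $\varepsilon_m$. For $m=s$ the proposition imposes no condition on $g$. So we can choose successive preimages of $g$, for $m=s,s-1,\dots,0$, and the last one satisfies \eqref{chain}.

Every nonempty open set $U$ contains a ball $\{h:\|h-f\|_s<\varepsilon\}$ with $f\in\G$. By \eqref{chain}, $P^{s+1}(U)=\HC$. In particular $P$ is onto, and $P^n(U)=\HC$ for all $n>s$.

\subsection*{Proof that $P$ is frequently hypercyclic}
As in \cite{BG,CM}, we use separated sets of times. By \cite[Lemma 2.5]{BGE07} there are pairwise disjoint sets $A_l\subset\N$, $l\ge1$, of positive lower density, such that $|n-n'|>l+l'$ whenever $n\in A_l$, $n'\in A_{l'}$ and $n\ne n'$. Let $n_1<n_2<\cdots$ enumerate their union, with $n_j\in A_{l_j}$. Let $(p_l)$ be dense in $\HC$, and put
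\[
V_l=\{h:\|h-p_l\|_l<1/l\}.
\]
Every nonempty open set contains the closure of some $V_l$.

Start with any $f_0\in\G$. Suppose that $f_k\in\G$ satisfies $P^{n_j}(f_k)\in V_{l_j}$ for $1\le j\le k$. Apply \eqref{chain} to $f_k$, with $s=n_{k+1}-1$ and $g=p_{l_{k+1}}$. We have $s-n_j\ge l_j$ for $j\le k$. So, if $\varepsilon$ is small,
\[
P^{n_j}(\tilde f)\in V_{l_j}\quad(1\le j\le k+1),\qquad\|\tilde f-f_k\|_{n_{k+1}-1}<2^{-k}.
\]
These conditions on $\tilde f$ are open, so they hold for some $f_{k+1}\in\G$.

The sequence $(f_k)$ converges to an entire function $f$, and $P^n(f)\in\overline{V_l}$ for all $n\in A_l$. This completes the proof of Theorem \ref{fhc}.\qed

\section{Non-hypercyclic polynomials on $\HC$}

In the linear theory, translations and derivatives behave alike. For nonlinear polynomials they do not. The next theorem includes the maps $(f')^2$ and $ff'$ treated in \cite{CM}. Its proof does not use zeros. It is an iteration on shrinking discs, of the kind familiar from KAM theory.

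\begin{theorem}\label{diff}
Let $P(f)(z)=F(z,f(z),f'(z),\dots,f^{(m)}(z))$, where $F$ is a polynomial of degree $d\ge2$ in its last $m+1$ variables, with entire coefficients. Then there are $z_0\in\C$ and a nonempty open set $U\subset\HC$ such that $P^k(f)(z_0)\to\infty$ for every $f\in U$. In particular, $P$ is not hypercyclic.
\end{theorem}

\begin{proof}
If $f=e^w$, then $f^{(j)}/f$ is the sum of $w^{(j)}$ and a polynomial in $w',\dots,w^{(j-1)}$. This is an invertible triangular change of variables. Therefore
\[
P(e^w)=\sum_{j=0}^de^{jw}\,\Theta_j(z,w',\dots,w^{(m)}),
\]
where the $\Theta_j$ are polynomials with entire coefficients and $\Theta_d\neq0$. Let $\Theta$ be the homogeneous part of $\Theta_d$ of highest degree, and let $q$ be that degree. Choose $z_0$ and a polynomial $v_0$ such that
\[
v_0(z_0)=2,\qquad c=\Theta\big(z_0,v_0'(z_0),\dots,v_0^{(m)}(z_0)\big)\ne0 .
\]

Say that a holomorphic function $v$ is \emph{$\eta$-close} on a disc if $|v^{(j)}-v_0^{(j)}|<\eta$ there for $0\le j\le m$. Fix $\rho,\eta>0$ so small that every function $v$ that is $\eta$-close on a disc $D\subset D(z_0,2\rho)$ satisfies
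\[
\re v>1,\qquad|\Theta(z,v',\dots,v^{(m)})-c|<|c|/2\qquad\text{on }D.
\]
For such $v$, and uniformly in $v$ and $D$, we have as $t\to+\infty$
\[
e^{-dtv}P(e^{tv})=t^q\big(\Theta(z,v',\dots,v^{(m)})+O(1/t)\big).
\]
For large $t$ the right side has a holomorphic logarithm of size $O(\log t)$. Hence, on $D$,
\begin{equation}\label{step}
P(e^{tv})=e^{dt\tilde v},\qquad|\tilde v-v|\le C\,\frac{\log t}{t},
\end{equation}
where $C$ does not depend on $v$, $D$ or $t$.

Put $t_k=d^kt$ and $D_k=D(z_0,\rho+\rho/(k+1))$. Suppose that \eqref{step} is applied on $D_k$ with parameter $t_k$. By Cauchy's estimates, the derivatives of $\tilde v-v$ of orders $0,\dots,m$ are bounded on $D_{k+1}$ by
\[
\beta_k=C'(k+2)^{2m}\,\frac{\log t_k}{t_k},
\]
with $C'$ independent of $k$ and $t$. Fix $t$ so large that $\sum_k\beta_k<\eta/2$.

Let $U$ be an open neighborhood of $e^{tv_0}$ whose elements have the form $e^{tv}$ on $D_0$, with $v$ being $\eta/2$-close there. For $f\in U$, induction shows that on $D_k$ we have $P^k(f)=e^{t_kw_k}$, where $w_k$ is $(\eta/2+\sum_{j<k}\beta_j)$-close. In particular $\re w_k>1$, so
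\[
|P^k(f)(z_0)|\ge e^{t_k}\to\infty .
\]
A dense orbit would enter $U$, and its values at $z_0$ would then tend to infinity. This is incompatible with density.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACPS} R.~M. Aron, J.~A. Conejero, A. Peris and J.~B. Seoane-Sep\'ulveda. Powers of hypercyclic functions for some classical hypercyclic operators. \emph{Integral Equations Operator Theory}, 58:591--596, 2007.

\bibitem{AM} R.~M. Aron and A. Miralles. Chaotic polynomials in spaces of continuous and differentiable functions. \emph{Glasg. Math. J.}, 50:319--323, 2008.

\bibitem{BG} F. Bayart and S. Grivaux. Frequently hypercyclic operators. \emph{Trans. Amer. Math. Soc.}, 358:5083--5117, 2006.

\bibitem{Ber} N.~C. Bernardes. On orbits of polynomial maps in Banach spaces. \emph{Quaest. Math.}, 21:311--318, 1998.

\bibitem{BP} N.~C. Bernardes and A. Peris. On the existence of polynomials with chaotic behaviour. \emph{J. Funct. Spaces Appl.}, 2013.

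\bibitem{Bir} G.~D. Birkhoff. D\'emonstration d'un th\'eor\`eme \'el\'ementaire sur les fonctions enti\`eres. \emph{C. R. Acad. Sci. Paris}, 189:473--475, 1929.

\bibitem{BGE06} A. Bonilla and K.-G. Grosse-Erdmann. On a theorem of Godefroy and Shapiro. \emph{Integral Equations Operator Theory}, 56:151--162, 2006.

\bibitem{BGE07} A. Bonilla and K.-G. Grosse-Erdmann. Frequently hypercyclic operators and vectors. \emph{Ergodic Theory Dynam. Systems}, 27:383--404, 2007.

\bibitem{CM} R. Cardeccia and S. Muro. Hypercyclic homogeneous polynomials on $H(\mathbb C)$. \emph{J. Approx. Theory}, 226:60--72, 2018.

\bibitem{Car} H. Cartan. Sur les syst\`emes de fonctions holomorphes \`a vari\'et\'es lin\'eaires lacunaires et leurs applications. \emph{Ann. Sci. \'Ecole Norm. Sup. (3)}, 45:255--346, 1928.

\bibitem{Ehr} L. Ehrenpreis. Mean periodic functions I. \emph{Amer. J. Math.}, 77:293--328, 1955.

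\bibitem{Ere} A. Eremenko. A counterexample to Cartan's conjecture on holomorphic curves omitting hyperplanes. \emph{Proc. Amer. Math. Soc.}, 124:3097--3100, 1996.

\bibitem{GS} G. Godefroy and J.~H. Shapiro. Operators with dense, invariant, cyclic vector manifolds. \emph{J. Funct. Anal.}, 98:229--269, 1991.

\bibitem{GEP} K.-G. Grosse-Erdmann and A. Peris. \emph{Linear chaos}. Universitext, Springer, 2011.

\bibitem{Lan} S. Lang. \emph{Introduction to complex hyperbolic spaces}. Springer, 1987.

\bibitem{Mac} G.~R. MacLane. Sequences of derivatives and normal families. \emph{J. Analyse Math.}, 2:72--87, 1952.

\bibitem{Mal} B. Malgrange. Existence et approximation des solutions des \'equations aux d\'eriv\'ees partielles et des \'equations de convolution. \emph{Ann. Inst. Fourier}, 6:271--355, 1955--56.

\bibitem{MP09} F. Mart\'{\i}nez-Gim\'enez and A. Peris. Existence of hypercyclic polynomials on complex Fr\'echet spaces. \emph{Topology Appl.}, 156:3007--3010, 2009.

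\bibitem{MP10} F. Mart\'{\i}nez-Gim\'enez and A. Peris. Chaotic polynomials on sequence and function spaces. \emph{Internat. J. Bifur. Chaos}, 20:2861--2867, 2010.

\bibitem{Per} A. Peris. Erratum to ``Chaotic polynomials on Fr\'echet spaces''. \emph{Proc. Amer. Math. Soc.}, 129:3759--3760, 2001.

\bibitem{Rit} J.~F. Ritt. On the zeros of exponential polynomials. \emph{Trans. Amer. Math. Soc.}, 31:680--686, 1929.

\end{thebibliography}

\end{document}
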